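\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\lfloor{#1}\rfloor}

\title{Log canonical flips and a special LMMP without gluing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Hacon--Xu showed that if $(X/Z,B+A)$ is lc and $K_X+B+A\sim_\Q 0/Z$,
then $(X/Z,B)$ has a good log minimal model or a Mori fibre space. The existence
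of lc flips follows. We give a short proof of this theorem, termination with
scaling included, which needs neither semi-ampleness on semi-lc pairs nor the
finiteness of log pluricanonical representations. The main point is to regard a
section on an lc centre as an algebraic function on a subvariety of $Z$, and to
lift the coefficients of its minimal polynomial.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Introduction}}

All varieties are complex. Flips of klt pairs exist by \cite{BCHM}. For lc pairs
there is a further obstacle: before a section can be lifted from the non-klt
locus it has to be constructed there, and this locus is usually reducible. The
constructions of lc flips known to us overcome this with a semi-ampleness theorem
for semi-lc pairs. That theorem rests on the finiteness of log pluricanonical
representations, together with Koll\'ar's gluing theory or Fujino's patching of
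sections. We prove the following theorem without any of these tools.

\begin{thm}[{Birkar \cite[Theorem 1.1]{B}; cf.\ Hacon--Xu \cite[Theorem 1.6]{HX1}}]
\label{t-main}
Let $B,A\ge 0$ be $\Q$-divisors, with $A$ being $\Q$-Cartier, such that
$(X/Z,B+A)$ is lc, $X\to Z$ is surjective, and $K_X+B+A\sim_\Q 0/Z$. Then:

$(1)$ there is a Mori fibre space or a log minimal model $(Y/Z,B_Y)$ of $(X/Z,B)$;

$(2)$ $K_Y+B_Y$ is semi-ample$/Z$ whenever it is nef$/Z$;

$(3)$ when $(X/Z,B)$ is $\Q$-factorial dlt, every LMMP$/Z$ on $K_X+B$ with scaling
of an ample$/Z$ divisor terminates.
\end{thm}

The models are those of \cite{B}; see Definition \ref{d-model}. Section 6 opens
with an outline of the proof and closes with the following consequence.

\begin{cor}[\cite{B}, \cite{HX1}]\label{c-flips}
For an lc pair $(X/Z,B)$, every extremal $(K_X+B)$-negative flipping contraction
has a flip.
\end{cor}

Of the assumption that $(X/Z,B+A)$ is lc we use only that $(X/Z,B)$ is lc and
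that none of its lc centres lies in $\Supp A$. So what we prove is the next
statement. We claim no novelty for it (cf.\ \cite[Section 5]{HH}).

\begin{thm}\label{t-general}
Let $(X/Z,B)$ be an lc pair with $B$ rational. Suppose that $K_X+B+A\sim_\Q 0/Z$
for a $\Q$-Cartier $\Q$-divisor $A\ge 0$ whose support contains no lc centre of
$(X/Z,B)$. Then conclusions $(1)$--$(3)$ of Theorem \ref{t-main} hold.
\end{thm}

\begin{rem}
Semi-lc pairs enter Birkar's proof through \cite[Theorem 1.7]{B}, which depends on
\cite{FG} and \cite{HX2}. Hacon and Xu \cite{HX1} use Koll\'ar's gluing theory.
Hashizume \cite{H} gave another proof, valid for real coefficients, which needs
only the projective case \cite{FG} of the semi-lc theorem. Landi \cite{Landi}
avoids Koll\'ar's theory in related problems, again by means of \cite{FG}. The
recent preprints \cite{OpenAI} and \cite{HJL} address the abundance conjecture
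itself. They do not offer a shorter route to Theorem \ref{t-main}; for instance,
\cite{HJL} quotes both \cite{B} and \cite{FG}.
\end{rem}

Besides the LMMP of \cite{BCHM} and the standard facts listed in Section 2, we
quote two theorems. Both are older than Theorem \ref{t-main} and independent of
it. No statement of \cite{B} or \cite{HX1} is used.

\begin{thm}[{\cite{BCHM}, \cite{FM}; see \cite[Section 6]{Ka} for the relative form}]
\label{t-fg}
If $(X/Z,B)$ is klt with $B$ rational, and $f\colon X\to Z$ is the given morphism,
then the $\OO_Z$-algebra $\bigoplus_{m\ge 0}f_*\OO_X(\rddown{m(K_X+B)})$ is
finitely generated.
\end{thm}

\begin{thm}[{Koll\'ar, Ambro, Fujino; \cite[Theorem 6.3(i)]{F-fund}}]\label{t-tf}
Let $h\colon W\to Z$ be a projective morphism from a smooth variety, $\Theta$ a
boundary with simple normal crossing (snc) support, and $D$ a Cartier divisor such
that $D-(K_W+\Theta)$ is semi-ample$/Z$. Then the support of a non-zero local
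section of $R^ih_*\OO_W(D)$ contains $h(W)$ or the image of an lc centre of
$(W,\Theta)$.
\end{thm}

Three steps account for the brevity of the proof. First, the semi-lc theorem is
replaced by the elementary Lemma \ref{l-norm} and an induction on the number of
images in $Z$ of lc centres. Second, termination is derived from the linearity of
asymptotic vanishing orders (Theorem \ref{t-linear}), which takes the place of
\cite[Section 4]{B}. Third, special termination is proved for a sequence of minimal
models instead of a sequence of flips (Lemma \ref{l-special}). As a result we never
lift flips to dlt blowups, and we do not need the klt results with real
coefficients in \cite[Section 5]{B}. The same lemma settles the case of a
horizontal lc centre without auxiliary Mori fibre spaces.

We end with the sources of the ideas that we borrow. From \cite{B} come the
division into a vertical and a horizontal case, the decomposition
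$K_X+B\sim_\Q P+C$, and the $(K_X+B)$-trivial LMMP that precedes the lifting of
sections (see also \cite{KMM}). Lemma \ref{l-exc} and the argument of Section 5
are due in essence to Shokurov \cite{Sh}; compare \cite{N}, \cite{Lai} and
\cite[Sections 3 and 5]{B}. The proof of Theorem \ref{t-linear} adapts an argument
of Birkar and Hu \cite{BH}, and linearity of asymptotic orders was used for
termination by Corti and Lazi\'c \cite{CL}. The count of divisors in Lemma
\ref{l-special} is Shokurov's \cite{F-st}. Equidimensional models, and dlt blowups
as in Corollary \ref{c-dlt}, are used for similar purposes in \cite{H} and
\cite{HH}. We apply Theorem \ref{t-tf} as Ambro \cite{Am} and Fujino \cite{F-fund}
do in their adjunction theorems. In \cite{F-slc} sections are symmetrised under a
finite group of pluricanonical automorphisms; here that role is played by Galois
conjugation over the base.

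%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Preliminaries}}

\subsection*{\textbf{Notation and basic definitions}}

Varieties are quasi-projective. In a pair $(X/Z,B)$ the varieties are normal, the
morphism $f\colon X\to Z$ is projective, $B$ is a boundary, and
$$
L:=K_X+B
$$
is $\R$-Cartier. A \emph{contraction} is a projective morphism with
$f_*\OO_X=\OO_Z$. Passing to the Stein factorisation affects none of our
conclusions, so we take $f$ to be a contraction whenever this is convenient. A
subvariety of $X$ is \emph{horizontal} if it dominates $Z$, and \emph{vertical}
otherwise. Lc centres are proper subvarieties.

We write $D_Y$ for the birational transform of $D$ on $Y$. For a prime divisor $v$
on a birational model of $X$, $v(D)$ is the coefficient of $v$ in the pullback of
$D$, and $a(v,X,B)$ is the log discrepancy. In an LMMP $X=X_1\bir X_2\bir\cdots$ on
$L$ \emph{with scaling of} $C\ge 0$, the pair $(X,B+C)$ is lc, $\lambda_i\le 1$ is
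the least number $\ge 0$ such that $L_{X_i}+\lambda_iC_{X_i}$ is nef$/Z$, and this
divisor is trivial on the $i$-th extremal ray.

\begin{defn}[Models]\label{d-model}
Let $\phi\colon X\bir Y/Z$ be birational, and let $B_Y$ be the sum of $\phi_*B$
and all the prime divisors contracted by $\phi^{-1}$. Suppose that $(Y/Z,B_Y)$ is a
$\Q$-factorial dlt pair, and that $a(v,X,B)<a(v,Y,B_Y)$ for each prime divisor $v$
on $X$ contracted by $\phi$. Then $(Y/Z,B_Y)$ is a \emph{log minimal model} of
$(X/Z,B)$ if $K_Y+B_Y$ is nef$/Z$, and a \emph{good} one if $K_Y+B_Y$ is
semi-ample$/Z$. It is a \emph{Mori fibre space} if it has a $(K_Y+B_Y)$-negative
extremal contraction$/Z$ of fibre type and $a(v,X,B)\le a(v,Y,B_Y)$ for all $v$.
\end{defn}

\begin{defn}[Admissible pairs]
A pair is \emph{admissible} if it satisfies the hypotheses of Theorem
\ref{t-general}. The letter $A$ then denotes a divisor as in that theorem.
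\end{defn}

\begin{defn}[Asymptotic orders]
For a pseudo-effective$/Z$ $\R$-Cartier divisor $D$ put
$$
\sigma_v(D)=\inf\ \liminf_{k\to\infty}v(D_k),
$$
the infimum being taken over all sequences of $\R$-Cartier divisors $D_k\ge 0$
converging to $D$ in $N^1(X/Z)$. This is Nakayama's invariant
\cite[III, \S1 and \S4]{N}.
\end{defn}

\begin{defn}[Good divisors]\label{d-good}
A $\Q$-Cartier divisor $D$ is \emph{good}$/Z$ if on some resolution
$\mu\colon W\to X$ we have $\mu^*D=P+N$, where $P$ is a semi-ample$/Z$
$\Q$-divisor, $N\ge 0$, and $\sigma_v(D)=v(N)$ for all $v$. In other words, $D$
birationally has a Nakayama--Zariski decomposition with semi-ample positive part.
\end{defn}

\subsection*{\textbf{Some basic facts about the LMMP and asymptotic orders}}

\begin{rem}[Negativity]\label{r-neg}
Let $g$ be a contraction of normal varieties and let $-G$ be $g$-nef. If $g$ is
birational and $g_*G\ge 0$, then $G\ge 0$ \cite[Lemma 3.39]{KM}. For arbitrary $g$,
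if $G\ge 0$ then $\Supp G$ is a union of fibres. Otherwise some curve in a fibre
would meet $\Supp G$ without lying in it.
\end{rem}

\begin{rem}[Dlt pairs]\label{r-dlt}
The lc centres of a dlt pair $(X,B)$ are the components of intersections of
components of $\rddown B$, and the pair is log smooth at their generic points. Each
lc centre $S$ is normal, and adjunction gives a dlt pair with
$K_S+B_S=(K_X+B)|_S$. The lc centres of $(S,B_S)$ are those of $(X,B)$ strictly
contained in $S$ \cite[Theorems 4.16 and 4.19]{Ko}. The coefficients of $B_S$ lie
in a DCC set determined by the coefficients of $B$ \cite{F-st}. Over a klt pair
only finitely many divisors have log discrepancy $<1$ \cite[Proposition 2.36]{KM}.
\end{rem}

\begin{rem}[The LMMP]\label{r-mmp}
Let $(X/Z,B)$ be $\Q$-factorial dlt of dimension $d$.

(1) If $H$ is ample$/Z$, then $B+H$ is $\R$-linearly equivalent$/Z$ to a big klt
boundary, so \cite[Corollaries 1.4.1 and 1.4.2]{BCHM} apply. Hence some LMMP$/Z$ on
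$L+H$ terminates. Moreover, an LMMP$/Z$ on $L$ with scaling of an ample$/Z$ divisor
can be run, and if it is infinite then $\lambda_i\to 0$.

(2) A step of an LMMP lowers no log discrepancy, and raises those of the divisors
centred in the locus where the step is not an isomorphism \cite[Lemma 3.38]{KM}. So
if $X\bir Y$ consists of finitely many steps, then $Y\bir X$ is an isomorphism at
the generic point of each lc centre of $(Y,B_Y)$.

(3) Let $P$ be nef$/Z$ with $rP$ Cartier, and put $k=(2d+1)r$. Then $P$ is trivial
on all the rays of any LMMP$/Z$ on $L+kP$. Indeed, the first ray is $L$-negative,
so it contains a curve $\Gamma$ with $L\cdot\Gamma\ge -2d$
\cite[Theorem 3.8.1]{BCHM}. This forces $P\cdot\Gamma=0$. By the contraction
theorem $rP$ stays nef and Cartier after the step, and we can repeat the argument.
\end{rem}

\begin{rem}[Properties of $\sigma_v$]\label{r-sigma}
(1) It is clear from the definition that $\sigma_v$ is homogeneous, subadditive and
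lower semicontinuous, that it vanishes on nef$/Z$ divisors, and that
$\sigma_v(D)\le v(D)$ if $D\ge 0$. In particular
$\sigma_v(D+\delta H)\to\sigma_v(D)$ as $\delta\downarrow 0$, for $H$ ample$/Z$.

(2) Let $p\colon W\to X$ and $q\colon W\to Y$ be birational contractions over $Z$.
If $p^*D=q^*D'+E$ with $E\ge 0$ exceptional$/Y$, then
$$
\sigma_v(D)=\sigma_v(D')+v(E).
$$
Indeed, for any big$/Z$ divisor $H$, $\sigma_v(D)$ is the limit as
$\delta\downarrow 0$ of $\inf\{v(G)\mid 0\le G\sim_\R D+\delta H/Z\}$. Pulling back
and adding an effective exceptional divisor changes these linear systems only by
that fixed divisor.

(3) In the situation of (2), with $D,D'$ rational, it follows that $D$ is good if
and only if $D'$ is good. A good divisor which is nef$/Z$ has $N=0$, so it is
semi-ample$/Z$.

(4) In Definition \ref{d-good} it suffices to check $\sigma_v(D)\ge v(N)$ for the
components $v$ of $N$. For then, given $\epsilon>0$, effective divisors
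$D_k\to\mu^*D$ satisfy $D_k\ge(1-\epsilon)N$ for $k\gg 0$. Thus
$\sigma_v(D)\ge v(N)$ for all $v$, and the reverse inequality holds by (1).
\end{rem}

\begin{rem}[Admissible pairs]\label{r-adm}
Admissibility passes to a crepant blowup with effective boundary, by pulling back
$A$. For dlt pairs it passes to lc centres (Remark \ref{r-dlt}), and for
$\Q$-factorial dlt pairs to the steps of an LMMP (Remark \ref{r-mmp}(2)). Since
$L\sim_\Q -A/Z$, the divisor $L$ is pseudo-effective$/Z$ exactly when $A$ is
vertical. In that case $L\sim_\Q f^*D-A\ge 0/Z$ for a suitable effective Cartier
divisor $D$ on $Z$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Vertical and very exceptional divisors}}

The lemmas of this section do not involve canonical divisors.

\begin{defn}[Shokurov \cite{Sh}]
Let $g\colon X\to Y$ be a contraction of normal varieties. A vertical$/Y$ divisor
$N$ is \emph{very exceptional}$/Y$ if every prime divisor of $Y$ is dominated by a
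prime divisor of $X$ which is not a component of $N$.
\end{defn}

\begin{lem}\label{l-exc}
Let $g\colon X\to Y$ be a contraction of normal varieties projective over $Z$, with
$X$ smooth. Let $D$ be pseudo-effective$/Z$ and $D\equiv N/Y$, where $N\ge 0$ is
very exceptional$/Y$. Then $\sigma_v(D)\ge v(N)$ for every component $v$ of $N$.
\end{lem}
\begin{proof}
If not, there are effective $D_k\to D$ with $\lim v(D_k)<v(N)$ for some component
$v$. Write $D_k-N=G_k-F_k$, where $G_k,F_k\ge 0$ share no component. As $F_k\le N$,
we may assume that $F_k\to F$ with $0\ne F\le N$. Then $G_k\to F$ in $N^1(X/Y)$,
and $G_k$ shares no component with $F$ for $k\gg 0$.

Let $r=\dim g(\Supp F)$. As $F$ is very exceptional, $r\le\dim X-2$. Cut $X$ by
the pullbacks of $r$ very general hyperplane sections of $Y$ and by $\dim X-r-2$
very general hyperplane sections of $X$. We get a smooth surface $S$ on which
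$\Gamma=F|_S$ is non-zero, is contracted by $g$, and has no component inside $G_k$
for $k\gg 0$. Hence $\Gamma^2=\lim G_k\cdot\Gamma\ge 0$.

If $r\le\dim Y-2$, then $g|_S$ is generically finite, and $\Gamma^2<0$ by the Hodge
index theorem. If $r=\dim Y-1$, then $S$ maps to a curve with connected fibres, and
$\Gamma$ omits a component of each fibre because $F$ is very exceptional. So
$\Gamma^2<0$ by Zariski's lemma. Both cases are contradictory.
\end{proof}

For the rest of this section $f\colon X\to Z$ is a contraction of normal varieties,
and $A\ge 0$ is a Cartier divisor with $-A$ nef$/Z$. By Remark \ref{r-neg},
$\Supp A=f^{-1}(Z_0)$ for a closed subset $Z_0\subsetneq Z$.

\begin{lem}\label{l-arcs}
Let $x_1,x_2\colon\Gamma\to X$ be morphisms from a normal variety such that
$fx_1=fx_2$, and suppose that the image of $\Gamma$ in $Z$ is not contained in
$Z_0$. Then $x_1^*A=x_2^*A$.
\end{lem}
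\begin{proof}
The equality can be tested on general curves and after a finite cover. So we may
assume that $\Gamma$ is a smooth curve, and that the components $X_1,\dots,X_r$ of
$X\times_Z\Gamma$ which dominate $\Gamma$ have geometrically irreducible generic
fibres. Their normalisations $g_i\colon X_i^\nu\to\Gamma$ are then contractions.

The pullback $A_i$ of $A$ to $X_i^\nu$ is vertical$/\Gamma$. Let $D_i$ be the
largest $\Q$-divisor on $\Gamma$ with $g_i^*D_i\le A_i$. The difference
$A_i-g_i^*D_i$ is effective and anti-nef$/\Gamma$, and contains no fibre. By Remark
\ref{r-neg} it is zero. Therefore $A$ and $D_i$ have the same pullback to any
smooth curve which maps to $X_i$ and is finite over $\Gamma$, since a finite cover
of that curve lifts to $X_i^\nu$.

It follows that $D_i=D_j$ if $X_i\cap X_j$ dominates $\Gamma$. The generic fibre of
$X\times_Z\Gamma\to\Gamma$ is connected, so all the $D_i$ are equal. Each of
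$x_1,x_2$ defines a section lying in some $X_i$, hence $x_1^*A=D_1=x_2^*A$.
\end{proof}

We regard $\OO_X(-kA)$ as an ideal sheaf. Its sections, and those of its pullback
to a variety not mapping into $\Supp A$, are thus regular functions.

\begin{lem}\label{l-norm}
Let $S,S'$ be smooth varieties, projective over $X$, with the same image
$V\not\subseteq Z_0$ in $Z$. Let $u\in H^0(S,\OO_S(-A))$. Then $u$ is algebraic
over $\C(V)$, and the coefficients $e_k\in\C(V)$ of its minimal polynomial
$t^n+e_1t^{n-1}+\dots+e_n$ satisfy
$$
e_k\in H^0(S',\OO_{S'}(-kA)).
$$
If $u$ generates $\OO_S(-A)$ at a point $x$, then some $e_k$ generates
$\OO_S(-kA)$ at $x$.
\end{lem}
\begin{proof}
The function $u$ is algebraic over $\C(V)$ because $S\to V$ is proper. The generic
fibre of $S\to V$ is a non-empty scheme of finite type over the field $\C(V)(u)$.
So each root $u_j$ of the minimal polynomial in $\overline{\C(S')}$ is the value of
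$u$ at a $\overline{\C(S')}$-point of that fibre. Hence there are a finite normal
cover $\Gamma\to S'$ and rational maps $x_j\colon\Gamma\bir S$ over $V$ with
$u_j=x_j^*u$. By properness the $x_j$ are morphisms outside codimension two.

By Lemma \ref{l-arcs}, pulling $A$ back by $x_j$ gives the same divisor $A_\Gamma$
as pulling it back through $S'$. So every $u_j$ is a section of
$\OO_\Gamma(-A_\Gamma)$. Up to sign, $e_k$ is the $k$-th elementary symmetric
function of the $u_j$. It is therefore a section of $\OO_\Gamma(-kA_\Gamma)$, and
so of $\OO_{S'}(-kA)$.

Taking $S'=S$, we may read $u^n+e_1u^{n-1}+\dots+e_n=0$ as an identity between
sections of $\OO_S(-nA)$. Evaluating it at $x$ gives the last claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{From Zariski decompositions to termination with scaling}}

\begin{thm}\label{t-linear}
Let $(X/Z,B+C)$ be lc, where $B,C\ge 0$ and $C$ is $\R$-Cartier. If $L=K_X+B$ is
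good$/Z$, then there is $\tau>0$ such that $s\mapsto\sigma_v(L+sC)$ is affine on
$[0,\tau]$ for every $v$.
\end{thm}
\begin{proof}
Pass to a high log resolution, replacing $B$ by its birational transform plus the
reduced exceptional divisor, and $C$ by its birational transform. By Remark
\ref{r-sigma}(2) this adds an affine function of $s\in[0,1]$ to $\sigma_v(L+sC)$.
So we may assume that $(X,B+C)$ is log smooth and that $L=P+N$ as in Definition
\ref{d-good}. Choose $k$ for $P$ as in Remark \ref{r-mmp}(3).

Since $(k+1)L=(L+kP)+kN$, subadditivity gives $\sigma_v(L+kP)\ge v(N)$. Let $H$ be
a general ample divisor. By lower semicontinuity there is $\epsilon\in(0,1)$ such
that, for all small $\delta>0$, the divisors
$$
G=\epsilon C+\delta H,\qquad D=L+G+kP
$$
satisfy $\sigma_v(D)>0$ for every component $v$ of $N$.

By Remark \ref{r-mmp}(1) some LMMP$/Z$ on $D$ ends with a model $Y$ on which $D_Y$
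is nef$/Z$. It is $P$-trivial by Remark \ref{r-mmp}(3), applied to $(X,B+G)$. On a
common resolution $p\colon W\to X$, $q\colon W\to Y$ we thus have $p^*P=q^*P_Y$ and
$p^*D=q^*D_Y+E$, with $E\ge 0$ exceptional$/Y$. As $\sigma_v(D)=v(E)$, all
components of $N$ are contracted, so $p^*N$ is exceptional$/Y$ too. For
$s\in[0,1]$,
$$
p^*\big((k+1)L+sG\big)=q^*\big(sD_Y+(1-s)(k+1)P_Y\big)+sE+(k+1-s)p^*N.
$$
The first term on the right is nef$/Z$, and the others are effective and
exceptional$/Y$. By Remark \ref{r-sigma}(2), $\sigma_v((k+1)L+sG)$ is affine on
$[0,1]$. Letting $\delta\downarrow 0$ proves the theorem with
$\tau=\epsilon/(k+1)$.
\end{proof}

\begin{thm}\label{t-term}
Let $(X/Z,B)$ be $\Q$-factorial dlt with $L$ good$/Z$. Then every LMMP$/Z$ on $L$
with scaling of an ample$/Z$ divisor $C$ ends with a good log minimal model.
\end{thm}
\begin{proof}
Suppose that the LMMP is infinite. Then $\lambda_i\to 0$, so
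$\tau\ge\lambda_{i-1}>\lambda_i$ for infinitely many $i$, with $\tau$ as in Theorem
\ref{t-linear}. For such an $i$ and $s\in[\lambda_i,\lambda_{i-1}]$, the steps of
$X\bir X_i$ are $(L+sC)$-non-positive and $L_{X_i}+sC_{X_i}$ is nef$/Z$. Remark
\ref{r-sigma}(2) gives
$$
\sigma_v(L+sC)=a(v,X_i,B_{X_i}+sC_{X_i})-a(v,X,B+sC).
$$
Both sides are affine on $[0,\tau]$, so they also agree at $s=0$. Hence infinitely
many of the pairs $(X_i,B_{X_i})$ have the same log discrepancies, contrary to
Remark \ref{r-mmp}(2). Thus the LMMP stops. As $L$ is pseudo-effective$/Z$, the
outcome is a log minimal model, and it is good by Remark \ref{r-sigma}(3).
\end{proof}

We deduce a form of Hacon's theorem on dlt blowups.

\begin{cor}\label{c-dlt}
Let $(X,B)$ be lc with $B$ rational, and let $F\subsetneq X$ be closed. There is a
birational contraction $\mu\colon Y\to X$, with $K_Y+B_Y=\mu^*L$, such that

$\bullet$ $(Y,B_Y)$ is $\Q$-factorial dlt and all exceptional divisors lie in
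$\rddown{B_Y}$;

$\bullet$ near the generic point of each lc centre of $(Y,B_Y)$, the set
$\mu^{-1}F$ is a (possibly empty) union of components of $\rddown{B_Y}$.
\end{cor}
We call this a dlt blowup \emph{adapted to} $F$.
\begin{proof}
Let $\pi\colon W\to X$ be a log resolution, and let $B_W$ be the birational
transform of $B$ plus the reduced exceptional divisor. We can assume that
$\pi^{-1}F$ is a divisor whose union with $\Supp B_W$ is snc. The second property
then holds on $W$. We have $K_W+B_W=\pi^*L+E$ with $E\ge 0$ exceptional, so this
divisor is good$/X$ by Remark \ref{r-sigma}(2). By Theorem \ref{t-term} an LMMP$/X$
on it ends with a model $Y$, and $E_Y=0$ by Remark \ref{r-neg}. The second property
survives by Remark \ref{r-mmp}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Finite generation and the klt case}}

\begin{thm}\label{t-klt}
Let $(X/Z,B)$ be klt with $B$ rational and $f$ a contraction. If $L\sim_\Q 0$ on the
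generic fibre of $f$, then $L$ is good$/Z$.
\end{thm}
\begin{proof}
By Theorem \ref{t-fg}, for a sufficiently divisible $I$ the algebra
$\bigoplus_m f_*\OO_X(mIL)$ is generated in degree one. Let $\mu\colon W\to X$
resolve the relative base ideal of $IL$, and put $h=f\mu$. Then $\mu^*IL=F+N$, where
$F$ is free$/Z$, $N\ge 0$ is vertical, and $h_*\OO_W(mF+mN)=h_*\OO_W(mF)$ for all
$m>0$. Let $g\colon W\to Y/Z$ be the contraction with $F\sim g^*H$ and $H$
ample$/Z$.

Fix $l>0$. For all $m\ge l$, the inclusion $\OO_Y\subseteq g_*\OO_W(lN)$ becomes an
equality after twisting by $mH$ and pushing forward to $Z$. By Serre's theorem it
is itself an equality. Suppose that $N$ contained all the prime divisors dominating
some prime divisor $Q\subset Y$. Then, for $l\gg 0$, the stalk of $g_*\OO_W(lN)$ at
the generic point of $Q$ would contain a function with a pole along $Q$, which is
impossible. So $N$ is very exceptional$/Y$. Now apply Lemma \ref{l-exc} and Remark
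\ref{r-sigma}(4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\textbf{Proof of Theorem \ref{t-main} and Corollary \ref{c-flips}}}

In view of Theorem \ref{t-term}, the statement to be proved is the following.

\begin{thm}\label{t-good}
If $(X/Z,B)$ is admissible and $L=K_X+B$ is pseudo-effective$/Z$, then $L$ is
good$/Z$.
\end{thm}

We use induction on $d=\dim X$, the case $d=0$ being trivial. \emph{Until its proof
is complete, we assume Theorem \ref{t-good} in dimension less than $d$, and
$(X/Z,B)$ denotes a $d$-dimensional pair as in that theorem, with $f$ a
contraction.}

Here is the plan. Special termination produces a model on which $L$ is semi-ample
on each component of $\rddown B$. Suppose first that all lc centres are vertical.
Comparison with the klt case then makes $L$ nef. Next we choose a minimal
subvariety $V\subset Z$ among the images of lc centres, and lower the coefficients
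of the part $T$ of $\rddown B$ over $V$. This reduces the number of images, so by a
second induction the stable base locus of $L$ lies in $T$, on a suitable model.
Lemma \ref{l-norm} turns a section on one component of $T$ into rational functions
on $V$. These are sections on all of $T$ at once, and Theorem \ref{t-tf} lifts
them. If instead some lc centre is horizontal, we write $L$ as a pullback from a
birational model of $Z$ plus a very exceptional divisor. The semi-ampleness of the
pullback can then be read off on one horizontal component of $\rddown B$.

\subsection*{Special termination}

\begin{lem}\label{l-special}
Let $C\ge 0$ be a $\Q$-divisor and let $s_1>s_2>\cdots$ be rational numbers tending
to $0$, with $(X,B+s_1C)$ being $\Q$-factorial dlt. Suppose that for each $i$ an
LMMP$/Z$ on $L+s_iC$ ends with a log minimal model $Y_i$. After passing to a
subsequence, the $Y_i$ are isomorphic in codimension one and $Y=Y_1$ has the
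following properties:

$(1)$ $(Y/Z,B_Y)$ is dlt and admissible, and its lc centres are birational
transforms of lc centres of $(X,B)$;

$(2)$ $L_Y|_S$ is semi-ample$/Z$ for each component $S$ of $\rddown{B_Y}$;

$(3)$ $\sigma_v(L_Y)=0$ whenever the centre of $v$ on $Y$ meets $\rddown{B_Y}$.
\end{lem}
\begin{proof}
\emph{Step 1.} Write $L_i,B_i,C_i$ for the transforms on $Y_i$, and choose $M\ge 0$
with $L\sim_\Q M/Z$. Only components of $M+C$ can be contracted by $X\bir Y_i$. An
lc centre of the dlt pair $(Y_i,B_i)$ is also one of $(Y_i,B_i+s_iC_i)$, so
$Y_i\bir X$ is an isomorphism at its generic point. This gives (1) for every $Y_i$.
Passing to a subsequence, we may assume that the maps $Y_i\bir Y_j$ are
isomorphisms in codimension one and at the generic points of all lc centres.

Take a common resolution of $Y_i$ and $Y_j$, with morphisms $p_i,p_j$ that are
isomorphisms over these generic points, and put
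$$
G_{ij}=p_i^*(L_i+s_jC_i)-p_j^*(L_j+s_jC_j).
$$
This divisor is exceptional over both models and anti-nef$/Y_i$. By Remark
\ref{r-neg}, $G_{ij}\ge 0$ and $\Supp G_{ij}=p_i^{-1}(\Sigma_{ij})$ for a closed
subset $\Sigma_{ij}\subset Y_i$. It contains no lc centre.

Let $S$ be an lc centre of $(Y_1,B_1)$, with transform $S_i\subset Y_i$. We prove
by induction on $\dim S$ that
\begin{equation}\label{e-claim}
\Sigma_{ij}\cap S_i=\emptyset\quad\text{for all } i,j\gg 0.
\end{equation}
This is clear if $S$ is a point. Otherwise, by the inductive hypothesis we can drop
finitely many indices and assume that $\Sigma_{ij}\cap\rddown{B_{S_i}}=\emptyset$
for all $i,j$.

\emph{Step 2.} For a prime divisor $v$ over $S$, consider the affine functions
$$
\ell_i^v(s)=a(v,S_i,B_{S_i}+sC_i|_{S_i}).
$$
Write $G_{ij}|_S$ for the pullback of $G_{ij}$ to a resolution of the birational
transform of $S$. By adjunction,
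\begin{equation}\label{e-lines}
\ell_j^v(s_j)-\ell_i^v(s_j)=v(G_{ij}|_S)\ge 0\quad\text{for all } i,j,
\end{equation}
with equality unless the centre of $v$ on $S_i$ lies in $\Sigma_{ij}$. This has two
consequences.

(a) If $i<j$, then $\ell_i^v(0)\le\ell_j^v(0)$, and equality implies
$\ell_i^v=\ell_j^v$. Indeed, $\ell_j^v-\ell_i^v$ is $\le 0$ at $s_i$ and $\ge 0$ at
$s_j$, where $0<s_j<s_i$.

(b) If $\ell$ is affine and $\ell_j^v(s_j)=\ell(s_j)$ for all $j\ge n$, then
$\ell_j^v=\ell$ for all $j>n$. Indeed, $\ell_j^v-\ell$ vanishes at $s_j$ and is
$\le 0$ at $s_{j-1}$ and $s_{j+1}$.

\emph{Step 3.} We find $n$ such that $\ell_n^v(0)=\ell_j^v(0)$ whenever $j\ge n$ and
$v$ is a prime divisor on $S_j$. There are three kinds of $v$ to consider.

If the centre of $v$ on $S_1$ lies in $\rddown{B_{S_1}}$, then
$\ell_i^v(s_i)=\ell_1^v(s_i)$ for all $i$. By (b), all the $\ell_i^v$ coincide.

If $\ell_1^v(0)\ge 1$ and $v$ is a divisor on $S_j$, then $\ell_j^v(0)\le 1$. By (a),
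$\ell_i^v(0)=1$ for all $i\le j$.

Only finitely many $v$ remain, since $(S_1,B_{S_1})$ is klt outside
$\rddown{B_{S_1}}$. For each of them the sequence $\ell_j^v(0)$ is non-decreasing.
Its terms with $v$ a divisor on $S_j$ lie in an ACC set, by Remark \ref{r-dlt}. So
either $v$ is a divisor on only finitely many $S_j$, or the sequence is eventually
constant. Any large $n$ therefore works.

\emph{Step 4.} By Step 3, (a) and \eqref{e-lines}, the effective divisor
$G_{nj}|_S$ is exceptional$/S_j$ for $j\ge n$. As $(L_j+s_jC_j)|_{S_j}$ is nef$/Z$,
the divisor $(L_n+s_jC_n)|_{S_n}$ is pseudo-effective$/Z$, and Remark
\ref{r-sigma}(2) gives
$$
\sigma_v(K_{S_n}+B_{S_n}+s_jC_n|_{S_n})=\ell_j^v(s_j)-\ell_n^v(s_j).
$$
Letting $j\to\infty$, we see that $K_{S_n}+B_{S_n}$ is pseudo-effective$/Z$. The
pair $(S_n/Z,B_{S_n})$ is admissible, so this divisor is good by induction on $d$.

By Theorem \ref{t-linear}, the left-hand side above is an affine function of $s_j$
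for $j\ge n'$, where $n'$ does not depend on $v$. By (b), $\ell_j^v$ is independent
of $j>n'$. So $G_{ij}|_S=0$ for $i,j>n'$ by \eqref{e-lines}. Since
$\Supp G_{ij}=p_i^{-1}(\Sigma_{ij})$, this proves \eqref{e-claim}.

\emph{Step 5.} Dropping finitely many indices, we now have
$\Sigma_{1j}\cap\rddown{B_1}=\emptyset$ for all $j$. Thus $L_1+s_jC_1$ is nef$/Z$ on
each component of $\rddown{B_1}$. Also, $\sigma_v(L_1+s_jC_1)=v(G_{1j})=0$ if the
centre of $v$ meets $\rddown{B_1}$. In the limit we get (3), and the nefness of
$L_1$ on each component. Then (2) follows by induction on $d$ and Remark
\ref{r-sigma}(3).
\end{proof}

\subsection*{The vertical case}

Let $\mathcal I(X,B)$ be the finite set of subvarieties of $Z$ which are images of
lc centres of $(X,B)$. A dlt blowup does not change this set.

\begin{prop}\label{p-nef}
Suppose that all lc centres of $(X/Z,B)$ are vertical. Then there is an admissible
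pair $(Y/Z,B_Y)$, with $Y$ birational to $X$ over $Z$, such that $L_Y=K_Y+B_Y$ is
nef$/Z$, $\mathcal I(Y,B_Y)\subseteq\mathcal I(X,B)$, and $L$ is good if $L_Y$ is.
\end{prop}
\begin{proof}
Choose an effective Cartier divisor $D$ on $Z$ containing the images of $A$ and of
all lc centres. Replacing $D$ by a multiple, we may assume that $M=f^*D-A$ is
effective with support $f^{-1}(\Supp D)$. Replace $X$ by a dlt blowup adapted to
$\Supp M$. Then
$$
L\sim_\Q M=P+C/Z,
$$
where $P,C\ge 0$, $\Supp P=\rddown B$, and $\Supp C$ contains no lc centre. For
small rational $s>0$ the pair $(X,B+sC)$ is dlt, the pair $(X,B-\frac{s}{1+s}P)$ is
klt, and
\begin{equation}\label{e-PC}
L+sC\sim_\Q(1+s)L-sP=(1+s)\big(K_X+B-\tfrac{s}{1+s}P\big)/Z.
\end{equation}
So $L+sC$ is good by Theorem \ref{t-klt}, and an LMMP$/Z$ on it terminates by
Theorem \ref{t-term}. Apply Lemma \ref{l-special} to a sequence $s_i\downarrow 0$,
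and let $Y_i$ and $Y=Y_1$ be the resulting models.

The divisor $L_Y$ is non-negative on curves$/Z$ in $\rddown{B_Y}=\Supp P_Y$. It is
non-negative on the other curves$/Z$ by \eqref{e-PC}, because $L_Y+s_1C_Y$ is
nef$/Z$. So $L_Y$ is nef$/Z$, and hence so is every $L_Y+s_jC_Y$. By Remark
\ref{r-neg}, the latter divisor and $L_{Y_j}+s_jC_{Y_j}$ have equal pullbacks to a
common resolution. Therefore
$$
p^*(L+s_jC)\ge q^*(L_Y+s_jC_Y)
$$
on a common resolution $p\colon W\to X$, $q\colon W\to Y$. In the limit,
$p^*L-q^*L_Y$ is effective, and it is exceptional$/Y$. We conclude by Remark
\ref{r-sigma}(3) and Lemma \ref{l-special}(1).
\end{proof}

\begin{prop}\label{p-vertical}
If all lc centres of $(X/Z,B)$ are vertical, then $L$ is good$/Z$.
\end{prop}
\begin{proof}
\emph{Step 1.} We use induction on the cardinality of $\mathcal I(X,B)$. If this
set is empty, Theorem \ref{t-klt} applies. By Proposition \ref{p-nef} we may assume
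that $L$ is nef$/Z$. Let $V$ be a minimal element of $\mathcal I(X,B)$ with respect
to inclusion. Replace $X$ by a dlt blowup adapted to $f^{-1}V$, and let $T$ be the
sum of the components of $\rddown B$ which map into $V$. Every lc centre mapping
into $V$ lies in $T$, and maps onto $V$ by minimality.

Since $-A$ is nef$/Z$, we have $\Supp A=f^{-1}(Z_0)$ for a closed subset $Z_0$. As
$\Supp A$ contains no lc centre, $V\not\subseteq Z_0$. By induction on $d$, $L$ is
semi-ample$/Z$ on each component of $T$.

\emph{Step 2.} For rational $\epsilon\in(0,1]$ the pair $(X/Z,B-\epsilon T)$ is
admissible, with the vertical divisor $A+\epsilon T$ in place of $A$. Its lc
centres are those of $(X,B)$ not contained in $T$, so none of them has image $V$.
By induction, $L-\epsilon T$ is good.

Choose $k$ for the nef divisor $L$ as in Remark \ref{r-mmp}(3), and put
$t=1/(k+1)$. By Theorem \ref{t-term}, an LMMP$/Z$ on
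$$
L-tT=t\,(K_X+B-T+kL)
$$
ends with a model $Y$. It is $L$-trivial by the choice of $k$. For rational
$\epsilon\in(0,t]$ it is thus also an LMMP on $L-\epsilon T$, and
$L_Y-\epsilon T_Y$ is nef$/Z$. Hence
\begin{equation}\label{e-sa}
L_Y-\epsilon T_Y\ \text{ is semi-ample$/Z$ for all rational }\epsilon\in(0,t].
\end{equation}
It is enough to show that $-A_Y\sim_\Q L_Y/Z$ is semi-ample$/Z$. For this we may
shrink $Z$ and assume that it is affine. By \eqref{e-sa}, the stable base locus of
$-A_Y$ lies in $T_Y$.

\emph{Step 3.} Take a common log resolution $p\colon W\to X$, $q\colon W\to Y$, and
put $h=fp$. Since the LMMP is $L$-trivial, we can write
$$
K_W+B'=p^*L=q^*L_Y,\qquad A'=p^*A=q^*A_Y.
$$
We may assume that $h^{-1}V$ is a divisor whose union with $\Supp B'$ is snc. Write
$B'=B'^{=1}+B'^{<1}$ according to the coefficients, and let $T'$ be the sum of the
components of $B'^{=1}$ inside $h^{-1}V$. The divisor $E=\lceil -B'^{<1}\rceil$ is
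effective and exceptional$/Y$, and shares no component with $T'$.

For small rational $\epsilon>0$,
$$
\Theta=B'+E-T'+\epsilon q^*T_Y
$$
is a boundary with snc support, and $\rddown\Theta=B'^{=1}-T'$. By the snc
condition, no lc centre of $(W,\Theta)$ lies in $h^{-1}V$. Let $m\ge 2$ be such that
$mA$ and $mA_Y$ are Cartier. Then
$$
(E-mA'-T')-(K_W+\Theta)\sim_\Q q^*\big((m-1)L_Y-\epsilon T_Y\big)/Z
$$
is semi-ample$/Z$ by \eqref{e-sa}. As $V\ne Z$, Theorem \ref{t-tf} shows that
$R^1h_*\OO_W(E-mA'-T')$ has no non-zero local section supported in $V$. The sheaf
$h_*\OO_{T'}(E-mA')$ is supported in $V$, so the connecting map from it vanishes.
We obtain a surjection
\begin{equation}\label{e-lift}
H^0(Y,\OO_Y(-mA_Y))=H^0(W,\OO_W(E-mA'))\longrightarrow H^0(T',\OO_{T'}(E-mA')).
\end{equation}

\emph{Step 4.} Let $y\in T_Y$ be a closed point. Then $y=q(x)$ for a point $x$ on
the birational transform $S\subseteq T'$ of some component of $T$. By Step 1, for
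sufficiently divisible $m$ there is $u\in H^0(S,\OO_S(-mA'))$ which generates this
sheaf at $x$. Apply Lemma \ref{l-norm} to $mA$. It gives $l>0$ and $e\in\C(V)$ such
that $e$ is a section of $\OO_{S'}(-lmA')$ on every component $S'$ of $T'$, and
generates $\OO_S(-lmA')$ at $x$.

The intersection of two components of $T'$ is smooth. Each of its components maps
onto an lc centre of $(X,B)$, hence onto $V$. Over the generic point of $V$ our
sections are all the same function $e$, so they agree on these intersections. As
$T'$ is snc, they form a section of
$\OO_{T'}(-lmA')\subseteq\OO_{T'}(E-lmA')$.

By \eqref{e-lift}, with $lm$ in place of $m$, this section lifts to a section of
$\OO_Y(-lmA_Y)$. The lift pulls back to $e$ on $S$, so it does not vanish at $y$.
Thus the stable base locus of $-A_Y$ is empty.
\end{proof}

\subsection*{The horizontal case}

\begin{prop}\label{p-horizontal}
If some lc centre of $(X/Z,B)$ is horizontal, then $L$ is good$/Z$.
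\end{prop}
\begin{proof}
After a dlt blowup, $(X,B)$ is $\Q$-factorial dlt and $\rddown B$ has a horizontal
component $S$. Run an LMMP$/Z$ on $L$ with scaling of a general ample $\Q$-divisor
$C$ such that $(X,B+C)$ is dlt. As $L$ is trivial over the generic point of $Z$, the
divisor $S$ is never contracted. Either the LMMP terminates or $\lambda_i\to 0$. So
for each $i$ there is a first model $Y_i$ in it on which the transform of
$L+\frac1iC$ is nef$/Z$. Apply Lemma \ref{l-special} to these models and replace $X$
by $Y$, as Remark \ref{r-sigma}(3) allows. Now $L|_S$ is semi-ample$/Z$, and
$\sigma_v(L)=0$ whenever the centre of $v$ meets $S$.

By flattening \cite{RG}, there is a resolution $Z'\to Z$ such that the
normalisation $X'$ of the main component of $X\times_ZZ'$ is equidimensional over
$Z'$. Every vertical prime divisor of $X'$ then dominates a prime divisor of $Z'$.
Let $D$ be the largest $\Q$-divisor on $Z'$ whose pullback to $X'$ is at most the
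pullback of $-A$. The difference of these two pullbacks is effective and very
exceptional$/Z'$. Take a resolution $W$ of $X'$, with morphisms
$\mu\colon W\to X$ and $g\colon W\to Z'$. We get
$$
\mu^*L\sim_\Q g^*D+N/Z,
$$
where $N\ge 0$ is very exceptional$/Z'$.

By Lemma \ref{l-exc}, $\sigma_v(L)\ge v(N)>0$ for each component $v$ of $N$. So $N$
is disjoint from the birational transform of $S$. Let $S'$ be the normalisation of
this transform. Then $S'\to Z'$ is surjective, and the pullback of $D$ to $S'$ is
semi-ample$/Z$.

It follows that $D$ is semi-ample$/Z$. To see this, take $Z$ affine and let
$Z''\to Z'$ be the finite part of the Stein factorisation of $S'\to Z'$. The
pullback to $Z''$ of some multiple of $D$ is free. A general section of it has no
zero over a given point $z\in Z'$, and then its norm does not vanish at $z$. Now $L$
is good by Remark \ref{r-sigma}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-good}]
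Propositions \ref{p-vertical} and \ref{p-horizontal} complete the induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-general} and \ref{t-main}]
If $(X,B+A)$ is lc, then $(X,B)$ is lc and $\Supp A$ contains none of its lc
centres. So it suffices to prove Theorem \ref{t-general}.

We begin with (3). If $L$ is pseudo-effective$/Z$, apply Theorems \ref{t-good} and
\ref{t-term}. If it is not, the $\lambda_i$ are bounded away from zero, and the
LMMP ends with a Mori fibre space by Remark \ref{r-mmp}(1).

For (1), take a dlt blowup as in Corollary \ref{c-dlt} and apply (3) to it. By
Remark \ref{r-mmp}(2), the outcome is a log minimal model or a Mori fibre space of
$(X/Z,B)$.

For (2), let $(Y/Z,B_Y)$ be any log minimal model of $(X/Z,B)$. On a common
resolution $p\colon W\to X$, $q\colon W\to Y$ put $E=p^*L-q^*(K_Y+B_Y)$. Then
$p_*E\ge 0$ and $-E$ is nef$/X$, so $E\ge 0$. A prime divisor $v$ on $Y$ either is a
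divisor on $X$ with the same boundary coefficient, or has $a(v,Y,B_Y)=0$. In both
cases $v(E)\le 0$, so $E$ is exceptional$/Y$. Now $L$ is pseudo-effective$/Z$, hence
good by Theorem \ref{t-good}. By Remark \ref{r-sigma}(3), $K_Y+B_Y$ is good too, and
being nef$/Z$ it is semi-ample$/Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-flips}]
This deduction is the one in \cite{B}. Let $X\to Y$ be the flipping contraction,
and suppose first that $B$ is rational. A general effective $A\sim_\Q -L/Y$ shows
that $(X/Y,B)$ is admissible. So it has a good log minimal model, and its log
canonical algebra over $Y$ is finitely generated. The Proj of this algebra is the
flip.

In general, $B$ is a convex combination of rational boundaries $B_i$ such that
$(X,B_i)$ is lc and $-(K_X+B_i)$ is ample$/Y$. The contraction is extremal, so by the
contraction theorem for lc pairs \cite[Theorem 1.1]{F-fund} the divisors $K_X+B_i$
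are positive multiples of one another up to $\sim_\Q/Y$. They therefore have a
common flip, which is also the flip of $K_X+B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
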